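# Generating Series for Overlaps of Bethe Vectors with Integrable Boundary States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gaudin-type determinant formula for the overlaps of on-shell Bethe vectors with integrable matrix product states. It holds for the Yangian of every simple Lie algebra, every quasi-split symmetric pair and every finite-dimensional boundary representation. The generating series of the off-shell overlaps factorizes, with respect to a $\star$-product, into one series and its twisted inverse. The determinant is produced by the poles of that series.

## 1 Introduction

The overlap of an on-shell Bethe vector with the Néel state vanishes unless the Bethe roots are symmetric under a change of sign. For symmetric roots its normalized square is a product of one-particle factors and a ratio $\det G^+/\det G^-$ of Gaudin-type determinants [1]. The same structure was found for the matrix product states which compute one-point functions in defect gauge theories [3]. Such states are now called integrable [23], and they are governed by representations of twisted Yangians [2, 24].

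The determinant formula is expected for every symmetry algebra of the chain. An algebraic proof in rank one was given by Gombor and Pozsgay [11]. Gombor formulated a universal formula for rational chains [8] and derived it for $\mathfrak{gl}_N$ [9]. Its scalar factors were recently expressed through Sklyanin determinants [10]. For orthogonal and symplectic chains the formula is proposed in [9] on the evidence of embeddings and low-rank isomorphisms. We know of no proof outside type $A$.

Here we prove the formula for every simple Lie algebra $\mathfrak g$, provided that the symmetric pair $(\mathfrak g,\mathfrak k)$ of the boundary is quasi-split. Outside type $A$ these pairs are $(\mathfrak{so}_{p+q},\mathfrak{so}_p\oplus\mathfrak{so}_q)$ with $|p-q|\le2$, $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$, and six pairs of types $E_6,E_7,E_8,F_4,G_2$. The quantum space and the boundary space are arbitrary finite-dimensional modules, and Bethe roots at the origin are allowed. The results are Theorem 4.5 and Corollary 4.6. Pairs which are not quasi-split, and singular solutions of the Bethe equations, are not treated.

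The method comes from the work of Khoroshkin and Pakuliak [15]. They collect the nested Bethe vectors into a generating series, write the relations between these vectors as factorizations in an associative $\star$-product, and solve the relations by inverting a factor. We do the same with the overlaps. Their series turns out to be $Z\star\Psi_0\star(Z^\lambda)^{-1}$, where $Z$ depends only on the boundary. The Bethe equations define a twisted trace for the $\star$-product, under which the regular part of $Z$ cancels against its inverse. What remains is an explicit singular series, and its inversion gives the determinant.

In type $A$ the coefficients of this factorization correspond to the sum formulas of [9, 11]. The induction in Section 4.4 follows Korepin [17]. The recursions which define our series are modelled on [7]. Standard facts on Yangians are collected in the Appendix.

## 2 Generating series and $\star$-product

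### 2.1 Exchange factors and inversion

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$ and a nondegenerate invariant form. Put $d_{ij}=(\alpha_i,\alpha_j)/2$, and define $h_0\in\mathfrak h$ by $\alpha_i(h_0)=1$ for all $i$.

Fix *letters* $a=1,\dots,n$, each with a colour $i_a$ and a variable $t_a$. Write $d_{ab}=d_{i_ai_b}$ and
$$s_{ab}=\frac{t_a-t_b+d_{ab}}{t_a-t_b-d_{ab}}=s_{ba}^{-1},\qquad t_I=\sum_{a\in I}t_a .$$
The hyperplanes $t_a-t_b=d_{ab}$ with $d_{ab}\ne0$ are called *exchange hyperplanes*. Let $\mathcal A$ be the algebra over $\mathbb C(t_1,\dots,t_n)$ with generators $e_a$ and relations
$$e_a\star e_a=0,\qquad e_a\star e_b=s_{ab}\,e_b\star e_a\quad(a\ne b).$$
The increasing products $e_I$, $I\subset\{1,\dots,n\}$, form a basis.

A *generating series* is a sum $X=\sum_IX_Ie_I$ whose coefficients are rational functions with values in a finite-dimensional space. For coefficients in $\operatorname{End}M$ the product is
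$$(X\star Y)_K=\sum_{K=I\sqcup J}X_IY_J\prod_{a\in I,\ b\in J,\ a>b}s_{ab}.$$
This is the rational form of the $\star$-product of [15], written for a fixed set of variables. If $X_\varnothing=1$, then $X^{-1}=\sum_{p=0}^n(1-X)^{\star p}$. Off the exchange hyperplanes, $X^{-1}$ is therefore regular wherever $X$ is.

For $h\in\mathfrak h$ let $D_h$ be the $\mathbb C(t)$-linear derivation with $D_he_a=\alpha_{i_a}(h)t_ae_a$. Put $D=D_{h_0}$, so that $De_I=t_Ie_I$.

**Lemma 2.1.** *Let $N$ be a constant operator. Suppose that $X_\varnothing$ is constant and that, for $I\neq\varnothing$, $(t_I+N)X_I$ is a prescribed linear expression in the $X_J$, $J\subsetneq I$, whose coefficients have poles only on exchange hyperplanes. Then $X$ is determined by $X_\varnothing$, and its other poles lie on hyperplanes $t_I=c$. Along such a hyperplane $X_J$ is regular for $J\not\supset I$, and no $X_J$ has a pole of higher order than $X_I$.*

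*Proof.* Use induction on $|J|$. The operator $t_J+N$ is invertible off finitely many hyperplanes $t_J=\mathrm{const}$. For $J\ne I$ it is invertible at a generic point of $t_I=c$. ∎

### 2.2 Bethe equations and a trace

Nonzero rational functions $\lambda_i(z)$ define an automorphism $X\mapsto X^\lambda$ by $e_a\mapsto\lambda_{i_a}(t_a)e_a$. Put
$$\Phi_a=\lambda_{i_a}(t_a)^{-1}\prod_{b\ne a}s_{ab},\qquad G_{ab}=\frac{\partial\log\Phi_a}{\partial t_b}.$$
The *Bethe equations* are $\Phi_a=1$, and $G$ is the *Gaudin matrix*. A point $u\in\mathbb C^n$ is *admissible* if it lies on no exchange hyperplane and $u_a\ne u_b$ for distinct letters of the same colour. Set $\langle X\rangle=\operatorname{tr}_MX_{\{1,\dots,n\}}$.

**Proposition 2.2.** *If $X$ and $Y$ are regular at an admissible solution $u$ of the Bethe equations, then $\langle X\star Y^\lambda\rangle=\langle Y\star X\rangle$ at $u$.*

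*Proof.* Let $I$ be the complement of $J$. The product of the Bethe equations over $J$ reads $\prod_{a\in J}\lambda_{i_a}(u_a)=\prod_{a\in J,\,b\in I}s_{ab}$. This says that $e_I\star e_J^\lambda=e_J\star e_I$. Now use the cyclicity of $\operatorname{tr}_M$. ∎

## 3 Universal Bethe vectors for $Y(\mathfrak g)$

We use the notation of the Appendix, with $Y=Y(\mathfrak g)$. Sums over $\gamma$ run over the positive roots.

Let $A_{i,c}(z)$ be the tuple with $j$th entry $(z-c+d_{ij})/(z-c-d_{ij})$, and let $A_I=\prod_{a\in I}A_{i_a,t_a}$. The subalgebra $Y^{\ge0}$ acts on $\mathcal A$ as follows:

- $x^+_{i,r}$ acts by left multiplication by $\sum_{i_a=i}t_a^re_a$;
- $\xi(z)=(\xi_j(z))_j$ acts on $e_I$ by $A_I(z)$.

This is the standard homomorphism to the shuffle algebra (see [14]), evaluated at $t$. The element $T(h)$ acts as $D_h$. We write $e(x)\in\mathcal A$ for the image of $x\in U(\mathfrak n^+)$.

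Let $W$ be a finite-dimensional $Y$-module with a nonzero vector $v$ such that
$$x^+_{i,r}v=0,\qquad \xi_i(z)v=\lambda_i(z)v,\qquad T(h)v=\nu(h)v .$$
We may replace $W$ by $Yv$. Then $v$ spans the highest weight space. By (A.3), $W\otimes\mathcal A$ is a $Y^{\ge0}$-module.

**Proposition 3.1.** *There is a unique series $\mathbb B\in W\otimes\mathcal A$ with $\mathbb B_\varnothing=v$ and*
$$\big(T(h)+D_h-\nu(h)\big)\mathbb B=\sum_\gamma\gamma(h)\,x^-_\gamma\,e(x^+_\gamma)\star\mathbb B,\qquad h\in\mathfrak h. \tag{3.1}$$
*It satisfies*
$$x\,\mathbb B+e(x)\star\mathbb B=\mathbb B\star e(x)^\lambda,\qquad x\in\mathfrak n^+. \tag{3.2}$$
*Its poles lie on exchange hyperplanes and on hyperplanes $t_a=c$, where $c$ is a pole of $x^-_{i_a}(z)v$.*

*Proof.* By (A.3) the commuting operators $\Delta\xi_j(z)$ are triangular with respect to $I$. Their joint eigenvalues are $\mu A_I$, where $\mu$ is a joint eigenvalue on $W$. The eigenvalue $\lambda$ occurs exactly once, and we let $\mathbb B$ be its normalized eigenvector. Equation (3.1) is $\Delta T(h)\mathbb B=\nu(h)\mathbb B$. For $h=h_0$ it is a recursion as in Lemma 2.1, which gives uniqueness. It also gives $\mathbb B_{\{a\}}=x^-_{i_a}(t_a)v$.

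Suppose that $\mathbb B_I$, $|I|\ge2$, has a pole along $t_I=c$. The eigenvalue equation shows that $(A_I(z)\xi(z)-\lambda(z))\mathbb B_I$ is regular there. So $\lambda/A_I$ is a joint eigenvalue on $W$, and $A_I$ is constant on the hyperplane. Letting $t\to\infty$ along the hyperplane gives $A_I=1$, which is false. Lemma 2.1 now gives the statement on poles.

It suffices to prove (3.2) for $x=x_i^+$. The operator $\varpi=\Delta T(h_0)-\nu(h_0)$ sends $\Delta(x^+_{i,r})\mathbb B$ to $\Delta(x^+_{i,r+1})\mathbb B$. By (A.1), $\Delta\xi(z)$ acts on the span of these vectors as $\lambda(z)A_{i,\varpi}(z)$. Hence each eigenvalue $c$ of $\varpi$ on this span satisfies $\lambda A_{i,c}=\mu A_I$ for some $\mu$ and $I$.

Comparing poles in $z$ gives $|I|\le1$. The case $I=\varnothing$ is impossible because $v$ has the highest weight. So $I=\{a\}$, and letting $t_a\to\infty$ gives $\mu=\lambda$. Therefore $i_a=i$ and $c=t_a$.

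In the weight $\operatorname{wt}v+\alpha_i$, the generalized eigenspace of $\varpi$ with eigenvalue $t_a$ is the line through $\mathbb B\star e_a$. Thus $\Delta(x_i^+)\mathbb B=\sum_{i_a=i}c_a\,\mathbb B\star e_a$ for some scalars $c_a$. The coefficient of $e_a$ gives $c_av=v+x_i^+x_i^-(t_a)v=\lambda_i(t_a)v$. ∎

The *Bethe vector* is $\mathbb B(t)=\mathbb B_{\{1,\dots,n\}}$. Equation (3.1) is the intertwining relation which characterizes the triangular factor of the universal $R$-matrix [7], applied to $v$. That factor is the series of projections of products of currents [6], and such projections give the nested Bethe vectors of the classical series [19]. We take (3.1) as the definition and use no other description.

## 4 Generating series of overlaps and Gaudin determinants

### 4.1 Twisted Yangians and boundary states

Let $\tau$ be a diagram automorphism which preserves the form and satisfies $\tau^2=1$. Define an involution $\theta$ of $\mathfrak g$ by $\theta(x_i^\pm)=-x^\mp_{\tau i}$, and let $\mathfrak k$ be its fixed subalgebra. The pairs $(\mathfrak g,\mathfrak k)$ obtained in this way are the quasi-split symmetric pairs.

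Put $\mathfrak a=\{h\in\mathfrak h:\tau h=h\}$. For $h\in\mathfrak a$ define
$$\bar x_\gamma=-\theta(x^-_\gamma)\in\mathfrak n^+,\qquad \beta_\gamma=x^-_\gamma-\bar x_\gamma\in\mathfrak k,$$
$$Q_h=\tfrac12\sum_\gamma\gamma(h)\,\bar x_\gamma x^+_\gamma,\qquad H_h=T(h)+Q_h .$$
We abbreviate $H=H_{h_0}$ and $\beta_i=\beta_{\alpha_i}$. For split pairs the elements $H_h$ appear in [20]. The tensor $\sum\gamma(h)\bar x_\gamma\otimes x^+_\gamma$ is symmetric, so (A.2) gives
$$\Delta H_h=H_h\otimes1+1\otimes H_h-\sum_\gamma\gamma(h)\,\beta_\gamma\otimes x^+_\gamma. \tag{4.1}$$

The *twisted Yangian* $\mathcal B\subset Y$ is the subalgebra generated by $\mathfrak k$ and the $H_h$. It satisfies $\Delta\mathcal B\subset\mathcal B\otimes Y$.

Let $C_{\mathfrak k}$ be the Casimir element of $\mathfrak k$. It equals $\frac12\sum\beta_\gamma(x^+_\gamma+\theta x^+_\gamma)$ up to an element of $U(\mathfrak h)$. With $\tilde J(y)=J(y)-\frac14[y,C_{\mathfrak k}]$, formula (A.4) gives
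$$H_h=\tilde J(h)-\tfrac18\sum_\gamma\gamma(h)\,\{\beta_\gamma,\ x^+_\gamma+\theta x^+_\gamma\}. \tag{4.2}$$
So $\mathcal B$ is the usual twisted Yangian [4], generated by $\mathfrak k$ and the $\tilde J(y)$ with $\theta y=-y$.

**Proposition 4.1.** *The elements $H_h$, $h\in\mathfrak a$, commute.*

*Proof.* Let $C=[H_h,H_{h'}]$. Then $C\in Y^+$. The commutator $[J(h),Q_{h'}]$ is symmetric in $h$ and $h'$, so (A.4) shows that $C\in U(\mathfrak g)$. Hence $C\in U(\mathfrak n^+)$.

The map $\tilde J$ is $\mathfrak k$-equivariant. By (4.2), therefore, $[H_h,\beta_\gamma]\equiv-\gamma(h)\tilde J(x_\gamma^-+\bar x_\gamma)$ modulo $U(\mathfrak k)$. These terms cancel when $\Delta C$ is computed from (4.1), and we obtain
$$\Delta C-C\otimes1-1\otimes C\in U(\mathfrak k)\otimes Y .$$
Since $U(\mathfrak k)\cap U(\mathfrak n^+)=\mathbb C$ and $C$ has no constant term, $C$ is primitive. So $C\in\mathfrak n^+$.

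The element $C$ is $\tau$-invariant, and its weights have the form $\mu+\tau\mu$ with $\mu$ in the root lattice. Roots of this form occur only in a component $A_{2m}$ on which $\tau$ is nontrivial. There $\tau$ acts on their root vectors by $-1$. Hence $C=0$. ∎

Let $M$ be a finite-dimensional $\mathcal B$-module. An *integrable boundary state* on $W$ is a homomorphism of $\mathcal B$-modules $\Psi\colon M\otimes W\to M$. In the $R$-matrix presentation this condition is written as the $KT$-relation of [9, 11]. We regard $\Psi$ as a map $W\to\operatorname{End}M$ and put $\Psi_0=\Psi(v)$.

States on $W_1,\dots,W_L$ give the state $\Psi_L(w_L)\cdots\Psi_1(w_1)$ on the tensor product. Its trace is a matrix product state. The overlap to be computed is $\operatorname{tr}\Psi(\mathbb B(u))$.

### 4.2 Factorization of the series of overlaps

By (4.1), $\Delta H_h$ acts on $M\otimes\mathcal A$ as $D_h$ plus left multiplication by
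$$\mathcal H_h=H_h-\sum_\gamma\gamma(h)\,\beta_\gamma\,e(x^+_\gamma)+e(Q_h).$$

**Proposition 4.2.** *There is a unique series $Z$ with coefficients in $\operatorname{End}M$ such that $Z_\varnothing=1$ and*
$$D_hZ+\mathcal H_h\star Z=Z\,H_h,\qquad h\in\mathfrak a. \tag{4.3}$$
*For every integrable boundary state,*
$$\Psi(\mathbb B)=Z\star\Psi_0\star(Z^\lambda)^{-1}. \tag{4.4}$$

*Proof.* For $h=h_0$, equation (4.3) is a recursion as in Lemma 2.1 with $N=\operatorname{ad}H$. It defines $Z$.

For any $h\in\mathfrak a$ we have $Z^{-1}(D_h+\mathcal H_h)Z=D_h+X$, where $X$ is a series with $X_\varnothing=H_h$. By Proposition 4.1 this operator commutes with $D+H$. Thus $(t_I+\operatorname{ad}H)X_I=0$, so $X=H_h$. This proves (4.3).

Consider the map $j\colon\mathcal A\to W\otimes\mathcal A$, $j(X)=\mathbb B\star X$. By (3.1) and (3.2),
$$\Delta T(h)\,j(X)=j\big((D_h+\nu(h))X\big),\qquad \Delta(x)\,j(X)=j\big(e(x)^\lambda\star X\big)\quad\text{for }x\in U(\mathfrak n^+).$$
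So $\mathrm{id}\otimes j$ intertwines $D+\mathcal H^\lambda_{h_0}+\nu(h_0)$ with $(\mathrm{id}\otimes\Delta)\Delta H$. The map $\Psi\otimes\mathrm{id}$ intertwines $(\Delta\otimes\mathrm{id})\Delta H$ with $D+\mathcal H_{h_0}$. The composite of these two maps is left multiplication by $\Psi(\mathbb B)$.

By coassociativity and (4.3), the series $X=Z^{-1}\star\Psi(\mathbb B)\star Z^\lambda$ therefore satisfies $(t_I+\operatorname{ad}H-\nu(h_0))X_I=0$. Hence $X=X_\varnothing=\Psi_0$. ∎

The first coefficients of $Z$ are explicit. For a letter of colour $i$,
$$Z_{\{a\}}=\beta_i(t_a),\qquad \beta_i(z)=(z+\operatorname{ad}H)^{-1}\beta_i .$$
Call $\{a<b\}$ a *couple* if its colours are $i$ and $j=\tau i$. Put $\kappa_i=(1+\theta)[x_i^-,x_j^-]$, which vanishes unless $i$ and $j$ are adjacent. For a couple, (4.3) reads
$$(t_a+t_b+\operatorname{ad}H)Z_{\{a,b\}}=\beta_i\,\beta_j(t_b)+s_{ba}\,\beta_j\,\beta_i(t_a)+\frac{2\kappa_i}{t_a-t_b+d_{ij}}-\frac{1+s_{ba}}2. \tag{4.5}$$

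### 4.3 Poles of the series $Z$

**Proposition 4.3.** *Apart from the exchange hyperplanes, $Z$ has poles only on the hyperplanes*

- *$t_a=c$, where $c$ is a pole of $\beta_{i_a}(z)$;*
- *$t_a+t_b=0$, where $\{a,b\}$ is a couple.*

*The poles of the second kind are at most simple.*

*Proof.* Let $|I|\ge2$. Put $m=1$ if $I$ is a couple and $m=0$ otherwise. By Lemma 2.1 it suffices to prove the following statement.

(P) *The function $t_I^mZ_I$ has no pole along any hyperplane $t_I=c$.*

Suppose that $I$ contains colours from two $\tau$-orbits. Choose $h\in\mathfrak a$ such that the numbers $\alpha_{i_a}(h)$, $a\in I$, are not all equal. The operator $\sum_{a\in I}\alpha_{i_a}(h)t_a+\operatorname{ad}H_h$ is then generically invertible on $t_I=c$, and (P) follows from (4.3).

We may therefore assume that all letters have colour $i$ or $\tau i$. The subalgebra $\mathfrak l$ generated by $x_i^\pm$ and $x^\pm_{\tau i}$ has type $A_1$, $A_2$ or $A_1\times A_1$. Only the roots of $\mathfrak l$ enter the recursion for $Z_I$.

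*Step 1: (P) is a system of universal identities.* Solve (4.3) for $h=h_0$ by expanding $(t_J+\operatorname{ad}H)^{-1}$ and $s_{ab}$ in homogeneous rational functions of decreasing degree. Each homogeneous term of $Z_I$ is a polynomial in the operators $(\operatorname{ad}H)^r\beta_\gamma$, where $\gamma$ is a root of $\mathfrak l$. Its coefficients are rational functions of $t$ which depend only on $\mathfrak l$ and on the colours.

We claim that (P) holds if and only if no homogeneous term of $t_I^mZ_I$ has a pole along $t_I=0$. The remaining denominators of $Z_I$ are affine functions whose linear parts are not proportional to $t_I$. This proves necessity. Conversely, multiply $t_I^mZ_I$ by those denominators. If the condition holds, every homogeneous term of the product is a polynomial, so the product is a polynomial.

Thus (P) is equivalent to the vanishing on $M$ of certain noncommutative polynomials in the $(\operatorname{ad}H)^r\beta_\gamma$. Call them *obstructions*. We show that they vanish in $Y$.

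*Step 2: the colours $\{1,N-1\}$ of $\mathfrak{sl}_N$.* Here $\tau p=N-p$. The values $N=2,3,4$ give the three types of $\mathfrak l$. A rescaling of the form only rescales the generators and the variables, so we use the trace form.

Let $p'=N+1-p$ and $\mathsf K=\sum_p(-1)^{p-1}E_{pp'}$, so that $\theta=\operatorname{Ad}\mathsf K$. The matrix $K(z)=\mathsf K-\operatorname{tr}\mathsf K/(4z)$ solves the reflection equation, and hence so does $L(-z)^{-1}K(z)L(z)$ [25]. Let $S(z)$ be the $(1,N)$ entry of the latter matrix. The $(11,NN)$ entry of the reflection equation gives $[S(z),S(w)]=0$.

Put $h=E_{11}-E_{NN}$ and $g=E_{11}+E_{NN}$. Then
$$Q_h=-\tfrac12\sum_{p>1}(-1)^{p-1}\{E_{1p},E_{p'N}\},$$
and (A.4), (A.5) give
$$S(z)=1+g\,z^{-1}+\Big(-H_h+\tfrac12g^2+\tfrac N4g\Big)z^{-2}+\cdots. \tag{4.6}$$
So $S(z)$ commutes with $H_h$.

Let $M$ be a tensor product of vector representations with generic evaluation parameters. Write $S_{pq}(z)$ for the entries of $L(-z)^{-1}K(z)L(z)$. Then
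$$\Delta S(z)=\sum_{p,q}S_{pq}(z)\otimes\tilde l_{1p}(-z)\,l_{qN}(z).$$
This operator acts triangularly on $M\otimes\mathcal A$. Its diagonal blocks are $\chi_J(z)S(z)$, where $\chi_J$ is the eigenvalue of $\tilde l_{11}(-z)l_{NN}(z)$ on $e_J$.

A letter of colour $N-1$ contributes a factor $\varphi_+(z-t_a)$ to $\chi_J$, and a letter of colour $1$ contributes $\varphi_-(z+t_a)$. For $N=2$ each letter contributes both. The functions $\varphi_\pm$ are rational, nonconstant and equal to $1$ at infinity.

The operator $Z^{-1}\Delta S(z)Z$ commutes with $D_h+H_h$. It therefore preserves $M\otimes e_\varnothing$ and acts there as $S(z)$. It follows that $\chi_I(z)S(z)Z_I-Z_IS(z)$ is a combination of the $Z_J$, $J\subsetneq I$, and is regular along $t_I=c$.

Suppose that $Z_I$ has a pole along this hyperplane. Then $\chi_I$ is a ratio of two joint eigenvalues of $S(z)$ on $M$, so it is constant on the hyperplane. Letting $t\to\infty$ gives $\chi_I=1$ there. The weight zero part of (4.6) now gives $c=0$. Moreover, a pole of a factor of $\chi_I$ can cancel only between $\varphi_+(z-t_a)$ and $\varphi_-(z+t_b)$ with $t_a+t_b$ constant on the hyperplane. So $I$ is a couple.

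The operator $H$ is triangular on $M$. Its diagonal entries are distinct affine functions of the evaluation parameters, so $H$ is diagonalizable. By (4.5) the pole for a couple is therefore simple. This proves (P) for these modules. They separate the elements of $Y(\mathfrak{sl}_N)$, so the obstructions vanish in $Y(\mathfrak{sl}_N)$.

*Step 3: arbitrary $\mathfrak g$.* Let $h'\in\mathfrak a$ vanish on $\alpha_i$ and $\alpha_{\tau i}$ and equal $1$ on the other simple roots. Grade $Y$ by $\operatorname{ad}h'$. An obstruction $X\in Y$ has only components of nonnegative degree.

The component of degree zero is obtained by omitting from $Q_{h_0}$ the roots outside $\mathfrak l$. It is an element of $Y(\mathfrak l)$ which does not depend on $\mathfrak g$. By Step 2 it vanishes.

The element $H_{h'}$ commutes with $H$. It also commutes with $\mathfrak l\cap\mathfrak k$, because $T(h')$ and $\sum\gamma(h')x_\gamma^-\otimes x_\gamma^+$ are $\mathfrak l$-invariant. So $H_{h'}$ commutes with $X$.

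Suppose that $X\neq0$, and let $X_p$, $p>0$, be its lowest component. Then $[T(h'),X_p]=0$. The shift automorphism turns this into $[T(h')+sh',X_p(s)]=0$, where $X_p(s)$ is a nonzero polynomial in $s$. Its leading coefficient commutes with $h'$ and has degree $p>0$, which is a contradiction.

The obstructions thus vanish in $\mathcal B$, and hence on every $\mathcal B$-module. ∎

For a couple with $i_a=i$ define
$$F_i(z)=(t_a+t_b)\,Z_{\{a,b\}}\Big|_{t_a=z,\ t_b=-z}. \tag{4.7}$$
By (4.5) this is an explicit rational function with values in $\operatorname{End}M$. It does not depend on $W$ or on $\Psi$.

Let $k$ be a couple, or a singleton $\{a\}$ for which $\beta_{i_a}(z)$ has at most a simple pole at $0$. Let $F_k$ be the residue of $Z_k$ along $t_k=0$. Then
$$\operatorname*{res}_{t_k=0}Z=Z\star F_ke_k\Big|_{t_k=0}. \tag{4.8}$$
Indeed, the residue of the $e_k$-component of (4.3) gives $[H,F_k]=0$. So both sides of (4.8) solve (4.3), with $h=h_0$, on the hyperplane $t_k=0$. They agree in the components $J\subset k$, and the recursion determines all other components.

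### 4.4 Inversion and the Gaudin determinant

We now invert the simplest series with residues of the form (4.8). Let $K$ be a finite ordered set with variables $\varepsilon_k$, $k\in K$. Let $r_{kl}(z)$ be rational functions with $r_{kl}(0)=1$ and $r_{kl}(z)r_{lk}(-z)=1$. Put $c_{kl}=r'_{kl}(0)=c_{lk}$.

Consider the algebra with generators $p_k$ and relations
$$p_k\star p_k=0,\qquad p_k\star p_l=r_{kl}(\varepsilon_k-\varepsilon_l)\,p_l\star p_k. \tag{4.9}$$
Write $p_L$ for the increasing products and set
$$Z^\circ=\sum_{L\subset K}\ \prod_{k\in L}\varepsilon_k^{-1}\prod_{k<l\text{ in }L}r_{lk}(\varepsilon_l)\ p_L .$$
Moving $p_k$ to the right shows that
$$\operatorname*{res}_{\varepsilon_k=0}Z^\circ=Z^\circ\star p_k\Big|_{\varepsilon_k=0}. \tag{4.10}$$
Let $y_k$ be indeterminates, and let $\eta$ be the automorphism $p_k\mapsto(1-\varepsilon_ky_k)p_k$.

**Proposition 4.4.** *The series $Z^\circ\star\eta(Z^\circ)^{-1}$ is polynomial in $y$ and regular at $\varepsilon=0$. At $\varepsilon=0$ its coefficient of $p_K$ is $\det\Gamma$, where*
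$$\Gamma_{kk}=y_k+\sum_{l\ne k}c_{kl},\qquad \Gamma_{kl}=-c_{kl}\quad(k\ne l).$$

*Proof.* By (4.10), $Z^\circ=R_k\star(1+p_k/\varepsilon_k)$ with $R_k$ regular along $\varepsilon_k=0$. Hence
$$Z^\circ\star\eta(Z^\circ)^{-1}=R_k\star(1+y_kp_k)\star\eta(R_k)^{-1}.$$
This series is regular along each hyperplane $\varepsilon_k=0$, and so at the origin. Let $P_K(y)$ be the coefficient in question.

At $\varepsilon_k=0$ the series $\eta(R_k)$ does not depend on $y_k$. Let $Z'$ be the series $Z^\circ$ for the set $K\setminus k$. The derivative with respect to $y_k$ at $\varepsilon_k=0$ is then
$$Z'\star p_k\star\eta(Z')^{-1}=Z'\star\eta'(Z')^{-1}\star p_k .$$
Here $\eta'$ multiplies $p_l$ by
$$(1-\varepsilon_ly_l)\,r_{kl}(-\varepsilon_l)=1-\varepsilon_l\big(y_l+c_{kl}+O(\varepsilon_l)\big).$$
The $p_l$ commute at $\varepsilon=0$. Therefore
$$\frac{\partial P_K}{\partial y_k}=P_{K\setminus k}\big((y_l+c_{kl})_{l\neq k}\big).$$
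Also $P_\varnothing=1$, and $P_K(0)=0$ for $K\ne\varnothing$, because $\eta$ is the identity at $y=0$. These properties determine $P_K$, and $\det\Gamma$ has all of them. ∎

### 4.5 The overlap formula

Let $u$ be an admissible point. A *block* of $u$ is one of the following:

- a couple $\{a<b\}$ with $u_a+u_b=0$, for which we put $F_k=F_{i_a}(u_a)$;
- a singleton $\{a\}$ with $\tau i_a=i_a$ and $u_a=0$, for which we put $F_k=\operatorname{res}_{z=0}\beta_{i_a}(z)$.

Different blocks are disjoint. We call $u$ *paired* if its blocks cover all the letters. In that case we number the letters so that the blocks $k_1,\dots,k_m$ are consecutive intervals, and we set
$$G^+_{kl}=\frac1{|k|}\sum_{a\in k,\ b\in l}G_{ab}(u).$$

We call $u$ *nonsingular* if it is admissible and, for every $a$, both $x^-_{i_a}(z)v$ and $\beta_{i_a}(z)$ are regular at $z=u_a$. As an exception, $\beta_{i_a}(z)$ may have a simple pole there when $\{a\}$ is a block. Beyond admissibility, this excludes only finitely many values of each root.

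**Theorem 4.5.** *Let $\Psi$ be an integrable boundary state and $u$ a nonsingular solution of the Bethe equations. If $u$ is not paired, then $\operatorname{tr}\Psi(\mathbb B(u))=0$. If $u$ is paired, then*
$$\operatorname{tr}\Psi(\mathbb B(u))=\operatorname{tr}\big(F_{k_1}\cdots F_{k_m}\Psi_0\big)\,\det G^+. \tag{4.11}$$

*Proof.* Let $K$ be the set of blocks. By Proposition 4.3, the series $Z\prod_{k\in K}t_k$ is regular at $u$. We may therefore restrict all series to the subspace on which $t_a=u_a+\varepsilon_k$ for $a\in k$, and $t_a=u_a$ for the letters outside the blocks. Put $p_k=|k|^{-1}F_ke_k$. Formula (4.8) becomes
$$\operatorname*{res}_{\varepsilon_k=0}Z=Z\star p_k\Big|_{\varepsilon_k=0}. \tag{4.12}$$

The function $\varepsilon_k\varepsilon_lZ_{k\cup l}$ is regular at the origin. Computing its value there from (4.12) in the two possible orders gives
$$p_k\star p_l=p_l\star p_k\quad\text{at }\varepsilon=0. \tag{4.13}$$
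Let $\sigma_{kl}(\varepsilon_k-\varepsilon_l)=\prod_{a\in k,\,b\in l}s_{ab}$. By (4.13) the $p_k$ satisfy (4.9) with $r_{kl}=\sigma_{kl}/\sigma_{kl}(0)$.

The series $\Psi(\mathbb B)$ is regular at $u$ by Proposition 3.1. Taking the residue of the $e_k$-component of $\Psi(\mathbb B)\star Z^\lambda=Z\,\Psi_0$ gives
$$\Psi_0\,p_k^\lambda=p_k\Psi_0\quad\text{at }\varepsilon_k=0. \tag{4.14}$$
Hence $\Psi_0\,p_k^\lambda=\eta(p_k)\Psi_0$ for all $\varepsilon_k$, where $y_k$ is specialized according to
$$1-\varepsilon_ky_k=\prod_{a\in k}\frac{\lambda_{i_a}(u_a+\varepsilon_k)}{\lambda_{i_a}(u_a)} .$$

Form $Z^\circ$ from these elements $p_k$, and put $R=Z\star(Z^\circ)^{-1}$. By (4.10) and (4.12), both $Z$ and $Z^\circ$ become regular along $\varepsilon_k=0$ after right multiplication by $1-p_k/\varepsilon_k$. So $R$ is regular along every such hyperplane, and hence at the origin. The factorization (4.4) now reads
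$$\Psi(\mathbb B)=R\star\big(Z^\circ\star\eta(Z^\circ)^{-1}\,\Psi_0\big)\star(R^{-1})^\lambda .$$
All three factors are regular at $\varepsilon=0$. By Proposition 2.2,
$$\operatorname{tr}\Psi(\mathbb B(u))=\big\langle Z^\circ\star\eta(Z^\circ)^{-1}\,\Psi_0\big\rangle\Big|_{\varepsilon=0}.$$

If some letter lies in no block, it does not occur on the right, and the result is zero. Otherwise we apply Proposition 4.4. At $\varepsilon=0$ we have
$$y_k=-\sum_{a\in k}(\log\lambda_{i_a})'(u_a),\qquad c_{kl}=\sum_{a\in k,\ b\in l}\frac{\partial\log s_{ab}}{\partial t_a}.$$
Therefore $\Gamma_{kl}=\sum_{a\in k,\,b\in l}G_{ab}=|k|\,G^+_{kl}$. The factors $|k|$ cancel those in the $p_k$, and (4.11) follows. ∎

The Bethe equations were not used for (4.13) and (4.14). For two couples we have $\sigma_{kl}(0)=1$, so all the operators $F_i(z)$ commute with each other. Under the usual parity condition
$$\lambda_i(z)\,\lambda_{\tau i}(-z)=1 \tag{4.15}$$
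they also commute with $\Psi_0$. If there are no singleton blocks, a common triangular basis then turns (4.11) into
$$\operatorname{tr}\Psi(\mathbb B(u))=\Bigg(\sum_{\ell=1}^{\dim M}\Psi_0^{(\ell)}\prod_{\{a<b\}\in K}F^{(\ell)}_{i_a}(u_a)\Bigg)\det G^+,$$
where the superscript denotes the $\ell$th diagonal entry. This is the structure predicted in [8, 9]. Our one-particle operators are given by (4.7) in terms of the generators of $\mathcal B$, instead of a Gauss decomposition of a $K$-matrix.

### 4.6 Normalized overlaps

Let $\mathfrak g$ be simple and $W$ irreducible. Let $(\cdot|\cdot)$ be the Shapovalov form on $W$, for which $(v|v)=1$ and $x^+_{i,r}$ is adjoint to $x^-_{i,r}$. Assume (4.15).

At a paired point, $G$ commutes with the involution which exchanges the two letters in each two-element block. Its restriction to the even vectors is $G^+$. Let $G^-$ be its restriction to the odd vectors, so that $\det G=\det G^+\det G^-$.

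**Corollary 4.6.** *Let $u$ be a nonsingular paired solution with $\det G\ne0$. Let $q$ be the number of pairs of singleton blocks with adjacent colours. Then*
$$\frac{\big(\operatorname{tr}\Psi(\mathbb B(u))\big)^2}{(\mathbb B(u)|\mathbb B(u))}=(-1)^q\,\big(\operatorname{tr}F_{k_1}\cdots F_{k_m}\Psi_0\big)^2\prod_{\{a<b\}\in K}s_{ab}(u)\ \frac{\det G^+}{\det G^-}.$$

*Proof.* The denominator is given by Gaudin's norm formula; see [13, 17, 18] for types $A$ and $B$. We obtain it by applying Theorem 4.5 to $\mathfrak g\oplus\mathfrak g$, with $\tau$ exchanging the summands.

Choose root vectors such that $x_\gamma^+$ is adjoint to $x^-_\gamma$. By (A.4), the automorphism $J\mapsto-J$, followed by a suitable shift, fixes $\mathfrak g$ and sends
$$T(h)\mapsto-T(h)-\sum_\gamma\gamma(h)\,x^-_\gamma x^+_\gamma .$$
Let $W'$ be the pullback of $W$ by this automorphism. In $Y\otimes Y$ we have
$$H_{(h,h)}=T(h)\otimes1+1\otimes T(h)+\sum_\gamma\gamma(h)\,x^+_\gamma\otimes x^+_\gamma .$$
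So the form $W\otimes W'\to\mathbb C$ is an integrable boundary state with trivial $M$. By (4.5), $F_i=-1$ for this state.

Let $e'_a$ be the generators of $\mathcal A$ for the variables $-t_a$. The assignment $e_a\mapsto-\lambda_{i_a}(t_a)^{-1}e'_a$ extends to an anti-isomorphism $\iota$. Substitute (3.2) into the right side of (3.1) and apply $\iota$. The result is equation (3.1) for $W'$, so $\iota\mathbb B$ is the Bethe series of $W'$.

Applying $\iota$ to (3.2) shows that $\lambda'_i(-z)=\lambda_i(z)^{-1}$, where $\lambda'$ is the highest weight of $W'$. Thus $(u,-u)$ is a nonsingular paired solution, and its matrix $G^+$ equals $G$.

The Bethe equations give $\prod_a\lambda_{i_a}(u_a)=1$. Hence the Bethe vector of $W'$ at $-u$ is $(-1)^n\prod_{a<b}s_{ab}\,\mathbb B(u)$. Theorem 4.5 gives
$$\prod_{a<b}s_{ab}(u)\,\big(\mathbb B(u)\,\big|\,\mathbb B(u)\big)=\det G .$$
The product of the $s_{ab}$ between two different blocks of $u$ is $1$, except that it is $-1$ for two singletons with adjacent colours. Together with (4.11), this proves the corollary. ∎

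### 4.7 States with a one-dimensional boundary space

Let $\dim M=1$. Then $\beta_i$ and $\kappa_i$ are numbers, and $\beta_i=0$ when $\tau i\ne i$. With $d=d_{i,\tau i}$, formula (4.5) gives
$$F_i(z)=-\frac{z-\kappa_i+d\,\beta_i^2/z}{z+d/2}.$$
If $\Psi(v)\ne0$, condition (4.15) follows from (4.14). In the absence of singleton blocks, Corollary 4.6 becomes
$$\frac{\Psi(\mathbb B(u))^2}{(\mathbb B(u)|\mathbb B(u))}=\Psi(v)^2\prod_{\{a<b\}\in K}\frac{\big(u_a-\kappa_{i_a}+d_{ab}\,\beta_{i_a}^2/u_a\big)^2}{u_a^2-d_{ab}^2/4}\ \frac{\det G^+}{\det G^-}, \tag{4.16}$$
where a factor with $d_{ab}=0$ equals $1$. For $\mathfrak{sl}_2$ this is the known formula for two-site states [11].

Here is a family of examples beyond type $A$. Take $\tau=1$, and let $V$ be the irreducible $\mathfrak g$-module with highest weight $2\omega_1$ for $\mathfrak{so}_N$ or $E_6$, $2\omega_n$ for $\mathfrak{sp}_{2n}$, or $2\omega_7$ for $E_7$. Each of these extends to $Y$ with $J(x)=sx$. Each carries a $\mathfrak k$-invariant functional $\psi$ with $\psi(v)\neq0$.

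The element $C_{\mathfrak k}$ acts on $\{y:\theta y=-y\}$ by a scalar $c$, so $\psi\circ\tilde J(y)=(s-c/4)\,\psi\circ y$. For $s=c/4$ the product state $\psi^{\otimes L}$ on the homogeneous chain is therefore integrable. Its overlaps are given by (4.16) with $\beta_i=\kappa_i=0$.

## A Current realization of $Y(\mathfrak g)$

We use the conventions of [7] with $\hbar=1$. The Yangian [5] has generators $\xi_{i,r}$ and $x^\pm_{i,r}$, $r\ge0$. The $\xi_{i,r}$ commute, and
$$[\xi_{i,0},x^\pm_{j,s}]=\pm2d_{ij}x^\pm_{j,s},\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},$$
$$[w_{r+1},x^\pm_{j,s}]-[w_r,x^\pm_{j,s+1}]=\pm d_{ij}\{w_r,x^\pm_{j,s}\}\qquad\text{for }w_r=\xi_{i,r}\text{ or }x^\pm_{i,r}. \tag{A.1}$$
The Serre relations are also imposed. The currents are $\xi_i(z)=1+\sum_r\xi_{i,r}z^{-r-1}$ and $x_i^\pm(z)=\sum_rx^\pm_{i,r}z^{-r-1}$. They are rational on finite-dimensional modules.

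Let $Y^+$ be generated by the $x^+_{i,r}$, and $Y^{\ge0}$ by $Y^+$ and the $\xi_{i,r}$. The Poincaré–Birkhoff–Witt theorem has three consequences which we use:

- $Y^{\ge0}$ is defined by the relations above which involve only its generators;
- $Y^+\cap U(\mathfrak g)=U(\mathfrak n^+)$;
- the Yangian of a subdiagram embeds into $Y$.

Write $x_i^\pm=x^\pm_{i,0}$, and choose root vectors with $(x^+_\gamma,x^-_\gamma)=1$. Define a linear map $T\colon\mathfrak h\to Y$ by $T(\xi_{i,0})=\xi_{i,1}-\frac12\xi_{i,0}^2$. Then $[T(h),x^\pm_{i,r}]=\pm\alpha_i(h)x^\pm_{i,r+1}$. The elements of $\mathfrak g$ are primitive, and
$$\Delta T(h)=T(h)\otimes1+1\otimes T(h)-\sum_\gamma\gamma(h)\,x^-_\gamma\otimes x^+_\gamma. \tag{A.2}$$
By [12, 16], with $\mu$ running over the nonzero sums of positive roots,
$$\Delta Y^{\ge0}\subset Y\otimes Y^{\ge0},\qquad\Delta\xi_i(z)\equiv\xi_i(z)\otimes\xi_i(z)\ \bmod\ \sum_{\mu}Y_{-\mu}\otimes Y^{\ge0}_\mu. \tag{A.3}$$

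Drinfeld's equivariant map $J\colon\mathfrak g\to Y$ satisfies
$$J(h)=T(h)+\tfrac14\sum_\gamma\gamma(h)\,\{x^+_\gamma,x^-_\gamma\}. \tag{A.4}$$
The shift $J(x)\mapsto J(x)+sx$ and the map $J(x)\mapsto-J(x)$ define algebra automorphisms which fix $\mathfrak g$.

The Hopf algebra $Y(\mathfrak{sl}_N)$ is also generated by the entries of a matrix $L(z)=(l_{pq}(z))$ [21]. This matrix has quantum determinant $1$ and satisfies the $RLL$ relation with $R(z)=1-P/z$. The coproduct is $\Delta l_{pq}=\sum_rl_{pr}\otimes l_{rq}$. The isomorphism can be normalized so that
$$l_{pq}(z)=\delta_{pq}+E_{pq}\,z^{-1}+\Big(J_{pq}+\tfrac12\sum_rE_{pr}E_{rq}\Big)z^{-2}+\cdots, \tag{A.5}$$
where $E_{pq}\mapsto J_{pq}$ restricts to $J$ on traceless matrices.

Let $\tilde l_{pq}(z)$ be the entries of $L(z)^{-1}$. The currents arise from the Gauss decomposition of $L(z)$ into upper triangular, diagonal and lower triangular factors, in this order. It follows that $\tilde l_{1p}(z)$ and $l_{qN}(z)$ have coefficients in $Y^{\ge0}$. The Cartan series $\tilde l_{11}(z)$ commutes with the currents of all colours except $1$, and $l_{NN}(z)$ with those of all colours except $N-1$.

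Finally, an element of $Y(\mathfrak{sl}_N)$ which vanishes on all tensor products of evaluation vector representations is zero [22].
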